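\documentclass[reqno,12pt]{amsproc}

\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[all,cmtip]{xy}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}
\newtheorem{ex}[theorem]{Example}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Int}{\mathbf{I}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\E}{\mathscr{E}}
\newcommand{\set}[1]{\left\{#1\right\}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\im}{im}
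\DeclareMathOperator{\coker}{coker}

\title{Barcode Bases for Diagrams of Persistence Modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Jacquard, Nanda and Tillmann described the barcode bases of a persistence module, and showed that a map of persistence modules is a partial matching in suitable bases when neither barcode has nested bars. Here we remove the hypothesis on the barcodes and pass from maps to arbitrary finite diagrams. Our main result is that a commutative diagram of $m$ persistence modules, indexed by any totally ordered set, admits a barcode basis if and only if its restriction to every set of at most $2m$ indices does. The number $2m$ is optimal for every connected shape with $m\geq 2$. For a single map, the resulting four-index test reduces to two identities between subspaces. We also describe the space of all barcode bases of a diagram, determine the pairs of barcodes between which every map is a partial matching, and strengthen a theorem of Urban\v{c}i\v{c} and Giansiracusa on nearly invertible maps. The index test and the criterion on barcodes are extended to zigzag modules.
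\end{abstract}

\section*{Introduction}

Persistence modules in topological data analysis often come with maps between them, induced for instance by an inclusion of data sets or by a change in a second parameter. The simplest situation is a single map $\phi:V\to W$:
\[
\xymatrixcolsep{.5in}
\xymatrix{
V_0 \ar[r]\ar[d]_{\phi_0} & V_1 \ar[r]\ar[d]_{\phi_1} & \cdots \ar[r] & V_\ell \ar[d]^{\phi_\ell}\\
W_0 \ar[r] & W_1 \ar[r] & \cdots \ar[r] & W_\ell .
}
\]
Each row has many \emph{barcode bases}, that is, decompositions into bars, and Jacquard, Nanda and Tillmann parametrised all of them \cite[Theorem 3.4]{JNT}. They deduced that if neither barcode contains a strictly nested pair of bars, then the bases can be chosen so that $\phi$ is a \emph{partial matching}: every bar of $V$ goes to zero or to a single bar of $W$, and no bar of $W$ is hit twice \cite[Theorem 4.3]{JNT}. In this paper we ask exactly when such bases exist. We work with a commutative diagram of $m$ persistence modules whose shape is any finite poset $P$. The modules are pointwise finite-dimensional and indexed by any totally ordered set $T$. A barcode basis of the diagram is a decomposition into interval modules over $P\times T$; in such a basis all the maps of the diagram are partial matchings at once.

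\subsection*{Existence of Barcode Bases}
Our main result, Theorem \ref{thm:main}, says that existence is a local matter:
\begin{quote}
\emph{A diagram of $m$ persistence modules admits a barcode basis if and only if its restriction to every set of at most $2m$ indices admits one.}
\end{quote}
Nothing is assumed about the barcodes, and the bound does not depend on $T$ or on the dimensions of the vector spaces. For every connected $P$ with $m\geq 2$, the statement becomes false if $2m$ is replaced by $2m-1$.

\subsection*{The Space of Barcode Bases}
When a diagram has one barcode basis, it is not hard to find all the others. Theorem \ref{thm:space} identifies them with a product of general linear groups and matrix spaces. Together with Theorem \ref{thm:main}, this determines the space of barcode bases of every diagram. The case of $m=1$ and finite $T$, where the space is never empty, is \cite[Theorem 3.4]{JNT}.

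\subsection*{Maps of Persistence Modules}
For $m=2$ we learn that $\phi$ is a partial matching if and only if it is one on every four indices. Theorem \ref{thm:four} turns this into two explicit identities between images and kernels of structure maps.

We then ask what can be read from the barcodes alone. A \emph{fork} consists of two strictly nested bars on one side, together with a bar on the other side which is linked to both by non-zero morphisms. By Theorem \ref{thm:fork}, every map $V\to W$ is a partial matching if and only if there is no fork. Moreover, a fork can obstruct a given map only if it leaves a bar in the kernel or cokernel (Theorem \ref{thm:kercoker}). So $\phi$ is a partial matching whenever its kernel is short compared with the gaps between \emph{deaths} of nested bars in $V$, and its cokernel is short compared with the gaps between \emph{births} of nested bars in $W$. The inequalities in this statement, Corollary \ref{cor:gaps}, are sharp.

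\subsection*{Zigzag Modules}
For zigzags, the main theorem holds if the turning points of the zigzag are kept along with the $2m$ indices (Theorem \ref{thm:zigzag}). An example shows that no test on a bounded number of indices can work for all zigzags. The fork criterion holds too, but a fork may now contain two disjoint bars.

\subsection*{Outline}
Section \ref{sec:setting} fixes notation and recalls a lemma on chains of subspaces. The main theorem is proved in Section \ref{sec:exist}, and the space of barcode bases is described in Section \ref{sec:space}. Section \ref{sec:maps} treats single maps and Section \ref{sec:zigzag} treats zigzags.

\subsection*{Related work}
The closest improvement of \cite[Theorem 4.3]{JNT} is due to Urban\v{c}i\v{c} and Giansiracusa \cite{UG}. They prove that a $\delta$-invertible map is a partial matching if $2\delta$ is smaller than all birth gaps and all death gaps between nested bars of both modules. Corollary \ref{cor:gaps} contains their theorem. Maps to or from a single bar were put in a normal form involving nested bars by Bubenik, Scott and Stanley \cite{BSS}. The induced matchings of \cite{BL} and the block functions of \cite{GST} are defined for all maps, but do not in general describe the map up to isomorphism. Ladder modules have finite representation type precisely when they have at most four indices \cite{EH}. We make no attempt to classify the maps which are not partial matchings.

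Local criteria for decomposability were studied by Botnan, Lebovici and Oudot \cite{BLO1,BLO2}. They characterise sums of rectangle modules by restrictions to squares. They also show that no size of subgrid suffices for sums of general interval modules, using examples in which both sides of the grid grow. Theorem \ref{thm:main} shows that a local criterion does exist once one side is bounded. Our optimality example adapts their use of lines in general position. Algorithms which decide whether a given module over a finite grid is a sum of interval modules appear in \cite{ABENY,DKM}. Like \cite{DKM}, we look for summands among the maximal intervals on which the generalised rank of \cite{KM} is non-zero. Our other main tool is a theorem of J\'onsson on modular lattices \cite{Jon}.

\section{Diagrams and Barcode Bases}\label{sec:setting}

Fix a field $\F$. A \textbf{module} over a poset $\Pi$ is a functor $M$ from $\Pi$ to finite-dimensional $\F$-vector spaces, with structure maps $M_{xy}:M_x\to M_y$ for $x\leq y$. A subset $S\subset\Pi$ is \emph{convex} if it contains every element lying between two of its elements. The module $\Int[S]$ then has $\F$ at each point of $S$, zero elsewhere, and identity maps within $S$. An \textbf{interval} is a non-empty convex set which is connected under the comparability relation. In that case $\Int[S]$ is called an \textbf{interval module}, and its endomorphism ring is $\F$. For general convex $S$, the module $\Int[S]$ is the direct sum of the interval modules of the components of $S$. We use the following result throughout.

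\begin{theorem}[\cite{BCB,Azu}]\label{thm:KS}
Every module over a poset is a direct sum of indecomposable modules with local endomorphism rings, and the summands are unique up to isomorphism and reordering. Over a totally ordered set, every indecomposable module is an interval module.
\end{theorem}

Until Section \ref{sec:zigzag}, $T$ is a totally ordered set, whose elements are called \emph{indices}, and $P$ is a poset with $m$ elements. A \textbf{persistence module} is a module over $T$, and a \textbf{diagram} of shape $P$ is a module over $P\times T$. The sets $\set{p}\times T$ are the \emph{rows}. For $Q\subset T$ we write $M|_Q$ for the restriction of a diagram $M$ to $P\times Q$, and $S_Q$ for $S\cap(P\times Q)$.

\begin{definition}\label{def:basis}
A \textbf{barcode basis} of $M$ is an isomorphism $\bigoplus_S\Int[S]^{d_S}\to M$, where $S$ ranges over intervals. The summands are called \textbf{bars}.
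\end{definition}

If $M$ admits a barcode basis, then so does each restriction $M|_Q$, because $S_Q$ is convex. So does each direct summand of $M$, by Theorem \ref{thm:KS}.

Let us spell out the definition for a single map. Given intervals $I,J\subset T$, let $c_{JI}$ be the family of linear maps $\Int[I]_t\to\Int[J]_t$ which are identities for $t\in I\cap J$ and zero otherwise. Since $I\cap J$ is connected or empty, every morphism $\Int[I]\to\Int[J]$ is a multiple of $c_{JI}$. Following \cite{JNT}, we write $J\preceq I$ if $c_{JI}$ is a non-zero morphism. This happens exactly when $J$ meets $I$, starts no later than $I$ and ends no later than $I$. Thus
\[
[p,d]\preceq[b,q]\quad\Longleftrightarrow\quad p\leq b\leq d\leq q .
\]
Two intersecting intervals are incomparable under $\preceq$ exactly when one is \textbf{strictly nested} in the other, meaning that it starts strictly later and ends strictly earlier.

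\begin{lemma}\label{lem:order}
Let $I,J,J'$ be intervals of $T$.
\begin{enumerate}
\item If $J'\preceq J\preceq I$ and $J'\preceq I$, then $c_{J'J}\,c_{JI}=c_{J'I}$ and $I\cap J'\subset J$.
\item The relation $\preceq$ is a partial order on the intervals which contain a given index.
\item If $J\preceq I$, and $s\in I$, $t\in J$ satisfy $s\leq t$, then $s,t\in I\cap J$.
\end{enumerate}
\end{lemma}
\begin{proof}
Three pairwise intersecting intervals have a common point. In (1) the composite equals $1$ at such a point, so it is $c_{J'I}$, and comparing supports gives the inclusion. In (2), transitivity holds because composites equal $1$ at the given index, and antisymmetry follows from (1) with $J'=I$. In (3), choose $r\in[s,t]\cap I\cap J$. Naturality of $c_{JI}$ along $s\leq r$ gives $s\in J$, and along $r\leq t$ it gives $t\in I$.
\end{proof}

For $J\preceq I$, let $\bR^I_J$ be the map $c_{JI}$, regarded as a diagram of shape $\set{0<1}$. Its support is convex by part (3). Hence the interval modules of this shape are the $\bR^I_J$, the maps $\Int[I]\to0$ and the maps $0\to\Int[J]$. We call $\phi:V\to W$ a \textbf{partial matching} if it is isomorphic to a direct sum of these, that is, if it admits a barcode basis as a diagram. This is the conclusion of \cite[Theorem 4.3]{JNT}.

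A basis of a vector space is \textbf{adapted} to a family of subspaces if each of them is spanned by basis vectors. The next lemma is the vector space case of J\'onsson's theorem on chains in a modular lattice \cite{Jon}. We include a proof.

\begin{lemma}\label{lem:jonsson}
Let $\mathscr C_1,\dots,\mathscr C_k$ be non-empty finite chains of subspaces of a finite-dimensional space $L$. If every family consisting of one member of each chain has an adapted basis, then $\mathscr C_1\cup\dots\cup\mathscr C_k$ has an adapted basis.
\end{lemma}
\begin{proof}
Adding one chain at a time, it suffices to prove the following. Let $\mathscr Z=\set{Z_1,\dots,Z_n}$ be a family of subspaces and let $X^1\subset\dots\subset X^r$ be a chain. If each $\mathscr Z\cup\set{X^j}$ has an adapted basis, then so does $\mathscr Z\cup\set{X^1,\dots,X^r}$.

For $\alpha\subset\set{1,\dots,n}$ put $F_\alpha=\bigcap_{i\in\alpha}Z_i$, with $F_\varnothing=L$, and $G_\alpha=F_\alpha/\sum_{\beta\supsetneq\alpha}F_\beta$. Let $X^j_\alpha$ be the image of $X^j\cap F_\alpha$ in $G_\alpha$. In a basis adapted to $\mathscr Z\cup\set{X^j}$, the vectors $v$ with $\set{i\mid v\in Z_i}=\alpha$ give a basis of $G_\alpha$, and those among them which lie in $X^j$ give a basis of $X^j_\alpha$. Therefore
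\[
\sum_\alpha\dim G_\alpha=\dim L\qquad\text{and}\qquad\sum_\alpha\dim X^j_\alpha=\dim X^j .
\]
Choose a basis of each $G_\alpha$ adapted to the chain $X^1_\alpha\subset\dots\subset X^r_\alpha$. Lift each basis vector to $X^j\cap F_\alpha$, where $j$ is least such that the vector lies in $X^j_\alpha$; if there is no such $j$, lift it to $F_\alpha$. By descending induction on $\alpha$, the lifts from the $G_\beta$ with $\beta\supset\alpha$ span $F_\alpha$. By the first equality, the lifts therefore form a basis of $L$ adapted to $\mathscr Z$. By the second, at least $\dim X^j$ of them lie in $X^j$, so they span it.
\end{proof}

\section{Existence of a Barcode Basis}\label{sec:exist}

This section is devoted to the following result.

\begin{theorem}\label{thm:main}
Let $P$ be a poset with $m$ elements and let $T$ be a totally ordered set. A module $M$ over $P\times T$ admits a barcode basis if and only if $M|_Q$ admits one for every $Q\subset T$ with $|Q|\leq 2m$. For every connected $P$ with $m\geq2$, the number $2m$ cannot be replaced by $2m-1$.
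\end{theorem}

Necessity was noted after Definition \ref{def:basis}. We prove sufficiency first for finite $T$ and then in general, and we finish with optimality.

\subsection{Sections and cosections}

A \textbf{section} of $M$ on a subset $S$ is a family of vectors $\sigma_x\in M_x$, for $x\in S$, such that $M_{xy}\sigma_x=\sigma_y$ whenever $x\leq y$ in $S$. A \textbf{cosection} is a family of functionals $\xi_x\in M_x^*$ such that $\xi_yM_{xy}=\xi_x$ whenever $x\leq y$ in $S$. If $S$ is an interval, then $\langle\xi,\sigma\rangle:=\xi_x(\sigma_x)$ does not depend on $x\in S$. We say that $M$ \textbf{carries} $S$ if this pairing is not identically zero. (Its rank is the generalised rank of \cite{KM}.)

\begin{lemma}\label{lem:extend}
Let $Q\subset T$.
\begin{enumerate}
\item Let $S\subset P\times T$ be convex, and suppose that every element of $S$ lies above an element of $S_Q$ in the same row. Then restriction is a bijection from sections on $S$ to sections on $S_Q$. The same holds for cosections, with ``below'' in place of ``above''.
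\item Let $\Int[S']$ be an interval summand of $M|_Q$, and let $\widehat S$ be the set of elements of $P\times T$ which lie between two elements of $S'$. Then $\widehat S$ is an interval carried by $M$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Injectivity is clear. Given a section $\sigma$ on $S_Q$ and $(p,t)\in S$, choose $(p,u)\in S_Q$ with $u\leq t$, and let $\sigma_{(p,t)}$ be the image of $\sigma_{(p,u)}$. The possible choices form a chain, so the result does not depend on the choice. Suppose that $(p,t)\leq(p',t')$ in $S$. Then $(p',u)\in S_Q$ by convexity, so $\sigma_{(p',t')}$ is also the image of $\sigma_{(p,u)}$. Hence the extended family is a section. The statement for cosections is dual.

(2) The set $\widehat S$ is convex and connected, and $\widehat S_Q=S'$. Suppose that $(p',t')\leq(p,t)\leq(p'',t'')$ with the outer terms in $S'$. Then $(p,t')$ and $(p,t'')$ lie in $S'$ by convexity. So both halves of (1) apply to $\widehat S$. The inclusion and projection of the summand $\Int[S']$ give a section and a cosection on $S'$ with pairing $1$, and these extend to $\widehat S$.
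\end{proof}

\subsection{Finitely many indices}

\begin{prop}\label{prop:split}
Let $T=\set{0,\dots,\ell}$, and suppose that $M|_Q$ admits a barcode basis whenever $|Q|\leq2m$. If $S$ is maximal under inclusion among the intervals carried by $M$, then $\Int[S]$ is a direct summand of $M$.
\end{prop}
\begin{proof}
Every non-empty row of $S$ has a left and a right endpoint, which we count separately even if they coincide. Call a right endpoint $e=(p,u)$ \emph{open} if $u<\ell$, and put $e^+=(p,u+1)$. All other endpoints are \emph{closed}. Let $Q_0\subset T$ be the set of indices of the closed endpoints. We use two evident facts.
\begin{itemize}
\item[(E1)] Every element of $S$ lies above an element of $S_{Q_0}$ in the same row.
\item[(E2)] If $y\in S$ and $y'\notin S$ are in the same row and $y\leq y'$, then $y\leq e<e^+\leq y'$ for some open endpoint $e$.
\end{itemize}
For each open endpoint $e$, fix $x_e\in S_{Q_0}$ with $x_e\leq e$. Let $L$ be the space of sections on $S$. For $x\in S$ and $y\geq x$, put
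\[
N(x,y)=\set{\sigma\in L\mid M_{xy}\sigma_x=0}.
\]
We consider two kinds of pairs $(x,y)$, which we call \emph{tests}. The \emph{fixed} tests are all pairs $x\leq y$ with $x\in S_{Q_0}$ and $y\in P\times Q_0$. The \emph{movable} tests are the pairs $(x_e,e)$ and $(x_e,e^+)$. A test $(x,y)$ is \emph{inner} if $y\in S$ and \emph{outer} otherwise. The proof has four steps.

\smallskip
\textbf{Step 1: Recognising morphisms.} We claim that if $\sigma\in L$ lies in $N(x,y)$ for all outer tests, then it defines a morphism $\Int[S]\to M$. We must show that $M_{x'y'}\sigma_{x'}=0$ whenever $x'\in S$, $y'\notin S$ and $x'\leq y'$. By (E1) we may assume that $x'=(p,u)$ with $u\in Q_0$. Write $y'=(p',t')$ and put $y=(p',u)$, so that $x'\leq y\leq y'$. If $y\notin S$, then $(x',y)$ is an outer test and we are done. If $y\in S$, take $e$ as in (E2). Then
\[
M_{x'e^+}\sigma_{x'}=M_{ee^+}\sigma_e=M_{x_ee^+}\sigma_{x_e}=0,
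\]
and the claim follows because $e^+\leq y'$.

\smallskip
\textbf{Step 2: Local bases.} A \emph{selection} is a choice of $\bar e\in\set{e,e^+}$ for each open endpoint $e$. Its \emph{selected} tests are all the fixed tests together with the tests $(x_e,\bar e)$. Given a selection, let $Q$ consist of $Q_0$ and the indices of the points $\bar e$. Each endpoint contributes one index, so $|Q|\leq2m$, and we may identify $M|_Q$ with a direct sum $\bigoplus_i\Int[S^i]$ of interval modules.

By (E1) and Lemma \ref{lem:extend}(1), $L$ is the space of sections of this direct sum on $S_Q$. A section of $\Int[S^i]$ on $S_Q$ is a function on $S^i\cap S_Q$ which is constant on components, and which vanishes on every component having an element above a point of $S_Q\setminus S^i$. So $L$ has a basis $\E_Q$ consisting of the indicator functions $1_{i,C}$ of the remaining components $C\subset S^i\cap S_Q$.

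Let $(x,y)$ be a selected test. The map $\sigma\mapsto M_{xy}\sigma_x$ sends $1_{i,C}$ to the generator of $\Int[S^i]_y$ if $x\in C$ and $y\in S^i$, and to zero otherwise. For each $i$, at most one $C$ contains $x$, so the non-zero images are linearly independent. We conclude that $\E_Q$ is adapted to $N(x,y)$, and that
\begin{equation}\label{eq:outside}
1_{i,C}\notin N(x,y)\quad\Longrightarrow\quad x,y\in S^i .
\end{equation}

\smallskip
\textbf{Step 3: A global basis.} Consider the chains $N(x_e,e)\subset N(x_e,e^+)$, together with a one-term chain $N(x,y)$ for each fixed test. Choosing one member of each chain amounts to making a selection. By Step 2 and Lemma \ref{lem:jonsson}, there is a basis $\E$ of $L$ adapted to $N(x,y)$ for all tests at once.

Since $S$ is carried, there are $\sigma\in\E$ and a cosection $\xi$ with $\langle\xi,\sigma\rangle\neq0$. In particular $\sigma_y\neq0$ for all $y\in S$, so $\sigma$ lies in $N(x,y)$ for no inner test. We claim that it lies in $N(x,y)$ for every outer test.

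Suppose that $\sigma\notin N(x^*,y^*)$ for an outer test $(x^*,y^*)$. If this test is $(x_e,e^+)$, select $\bar e=e^+$ for that endpoint. Select $\bar e=e$ in every other case. Let $\mathscr T$ consist of $(x^*,y^*)$ and all the selected inner tests. Since $\E$ is adapted, $\sigma$ does not lie in $\sum_{(x,y)\in\mathscr T}N(x,y)$. This sum is thus a proper subspace of $L$, so some $1_{i,C}\in\E_Q$ lies in none of its terms.

By \eqref{eq:outside}, the interval $S^i$ contains $y^*$ and every $\bar e$. It also contains every closed endpoint $x$, because $(x,x)\in\mathscr T$. Now apply Lemma \ref{lem:extend}(2) to $S^i$. It gives a carried interval $\widehat S\supset S^i$, each row of which reaches both endpoints of the corresponding row of $S$. So $\widehat S$ contains $S$ as well as $y^*\notin S$, contradicting maximality. This proves the claim. By Step 1, $\sigma$ defines a morphism $f:\Int[S]\to M$.

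\smallskip
\textbf{Step 4: Duality.} In Step 3 we may take for $\xi$ any cosection which pairs non-trivially with some section, since it then pairs non-trivially with some member of $\E$. The dual module $M^*$ over $P^{\rm op}\times T^{\rm op}$ satisfies the hypothesis of the proposition and carries the same intervals as $M$. Its sections are the cosections of $M$, and conversely. Apply Steps 1--3 to $M^*$, with $\sigma$ in the role of $\xi$. We obtain a cosection of $M$ which pairs non-trivially with $\sigma$ and defines a morphism $g:M\to\Int[S]$. Then $gf$ is a non-zero scalar, so $\Int[S]$ is a summand of $M$.
\end{proof}

A non-zero module carries each single point of its support, so for finite $T$ it has a maximal carried interval. The hypothesis of Proposition \ref{prop:split} passes to direct summands. Induction on the total dimension therefore proves sufficiency in Theorem \ref{thm:main} when $T$ is finite.

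\subsection{Infinitely many indices}

The general case follows from the finite case and the next result. Its proof uses two standard compactness facts \cite[Chapter III, \S7.4]{Bou}: a directed inverse system of non-empty finite sets has non-empty limit, and so does a directed inverse system of non-empty finite-dimensional affine spaces and affine maps.

\begin{prop}\label{prop:compact}
If $M|_Q$ admits a barcode basis for every finite $Q\subset T$, then $M$ admits a barcode basis.
\end{prop}
\begin{proof}
The hypothesis passes to summands. By Theorem \ref{thm:KS}, it thus suffices to find one interval summand in a non-zero $M$. Fix $x$ with $M_x\neq0$, and let $Q$ range over the finite subsets of $T$ which contain the index of $x$.

Let $\mathscr S(Q)$ be the finite non-empty set of intervals which contain $x$ and occur as bars of $M|_Q$. For $Q\subset Q'$, restricting to $P\times Q$ and taking the component of $x$ defines a map $\mathscr S(Q')\to\mathscr S(Q)$. These maps form an inverse system, and we choose a point $(S^Q)$ of its limit. The intervals $S^Q$ increase with $Q$, and their union $S$ is an interval of $P\times T$. For each $Q$, the finite set $S_Q$ is contained in $S^{Q'}$ for some $Q'\supset Q$, and hence equals $(S^{Q'})_Q$. It follows that $\Int[S]|_Q$ is a direct summand of $M|_Q$.

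Evaluation at $x$ gives linear maps
\[
\Hom(\Int[S]|_Q,M|_Q)\to M_x\qquad\text{and}\qquad\Hom(M|_Q,\Int[S]|_Q)\to M_x^* .
\]
Their images shrink as $Q$ grows, so for all large $Q$ they equal fixed subspaces $E\subset M_x$ and $E'\subset M_x^*$. Since $\Int[S]|_Q$ is a summand of $M|_Q$, there are $v\in E$ and $\lambda\in E'$ with $\lambda(v)=1$. The morphisms $\Int[S]|_Q\to M|_Q$ which evaluate to $v$ form an inverse system of non-empty finite-dimensional affine spaces. A point of its limit is a morphism $f:\Int[S]\to M$ which evaluates to $v$. In the same way we obtain $g:M\to\Int[S]$ which evaluates to $\lambda$. The endomorphism $gf$ of $\Int[S]$ is $1$ at $x$, so it is the identity.
\end{proof}

\subsection{Optimality}

The following example completes the proof of Theorem \ref{thm:main}.

\begin{ex}\label{ex:sharp}
Let $P$ be connected with $m\geq2$, and number its elements so that $p_i<p_j$ implies $i>j$. Let $E=\F^{2m-1}$, and let $\Lambda_1,\dots,\Lambda_{2m}$ be the lines spanned by the standard basis vectors and by their sum. Any $2m-1$ of these lines are independent, and an endomorphism of $E$ which preserves all of them is a scalar. For $t\in T=\set{1,\dots,2m+1}$, put
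\[
A_{(p_i,t)}=\begin{cases}0&t<i,\\ \Lambda_i&t=i,\\ E&t>i,\end{cases}
\qquad\qquad
C_{(p_i,t)}=\begin{cases}0&t<m+1+i,\\ \Lambda_{m+i}&t=m+1+i,\\ E&t>m+1+i.\end{cases}
\]
Both families of subspaces increase along $P\times T$, and $C\subset A$. So $M=A/C$ is a diagram.

At the index $m+1$, the diagram $M$ is constant with value $E$. As $P$ is connected, an endomorphism of $M$ acts there by a single endomorphism of $E$. This endomorphism preserves every $\Lambda_j$, since each is the image or the kernel of a structure map, and so it is a scalar. In each row, the structure maps into the index $m+1$ are injective and those out of it are surjective. Hence every endomorphism of $M$ is a scalar. Thus $M$ is indecomposable, and it is not an interval module because $\dim E\geq3$.

On the other hand, let $|Q|\leq2m-1$. Then $Q$ omits one of the $2m$ indices other than $m+1$, so at most $2m-1$ of the lines occur in the definition of $M|_Q$. Choose a basis of $E$ adapted to these lines. Then $M|_Q$ is the direct sum, over the basis vectors $v$, of the modules of the convex sets $\set{x\in P\times Q\mid v\in A_x,\ v\notin C_x}$. So $M|_Q$ admits a barcode basis.
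\end{ex}

\section{The Space of Barcode Bases of a Diagram}\label{sec:space}

Suppose now that $M$ passes the test of Theorem \ref{thm:main}. Its other barcode bases are found by the block triangular argument of \cite[Theorem 3.4]{JNT}, which carries over with little change.

Given intervals $S$ and $S'$, call a component of $S\cap S'$ \emph{admissible} if none of its elements lies above an element of $S\setminus S'$ or below an element of $S'\setminus S$. A morphism $\Int[S]\to\Int[S']$ is the same thing as a choice of one scalar for each admissible component. This is immediate from the naturality squares, and is well known; see for instance \cite{DX}. Let $h(S,S')$ be the number of admissible components. It is at most $m$, since each row meets at most one component.

\begin{theorem}\label{thm:space}
If $M\cong\bigoplus_S\Int[S]^{d_S}$, then the automorphism group of $\bigoplus_S\Int[S]^{d_S}$ acts freely and transitively on the barcode bases of $M$. Taking matrix entries identifies this group, as a set, with
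\[
\prod_S\GL(d_S;\F)\times\prod_{S\neq S'}\Mat(d_{S'}\times d_S;\F)^{h(S,S')} .
\]
\end{theorem}
\begin{proof}
The multiplicities $d_S$ are determined by $M$, so the first statement follows from Definition \ref{def:basis}. Each point lies in finitely many bars, so the direct sum is also a direct product. An endomorphism $g$ is therefore an arbitrary family of morphisms between bars. It consists of a square matrix $g_S$ for each $S$, and $h(S,S')$ rectangular matrices for each pair $S\neq S'$.

It remains to show that $g$ is invertible if and only if every $g_S$ is. Fix a point $x$. On the intervals containing $x$, consider the relation that some morphism $\Int[S]\to\Int[S']$ is non-zero at $x$. This relation is reflexive and transitive. It is also antisymmetric: a composite $\Int[S]\to\Int[S']\to\Int[S]$ which is non-zero at $x$ is invertible, and this forces $S\subset S'$. So $g_x$ is block triangular, with diagonal blocks $g_S$ for $S\ni x$. It is invertible exactly when these blocks are.
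\end{proof}

For $m=1$ and $T=\set{0,\dots,\ell}$, the number $h(I,J)$ is $1$ if $J\preceq I$ and $0$ otherwise, and we recover \cite[Theorem 3.4]{JNT}. For $m=2$, the theorem describes all the ways of writing a partial matching as a direct sum of bars and matched pairs.

\section{Maps of Persistence Modules}\label{sec:maps}

Throughout this section, $\phi:V\to W$ is a map of persistence modules over $T$.

\subsection{An explicit criterion}

The \textbf{birth subspaces} of $V_t$ are $0$ and the images of the maps $V_s\to V_t$ for $s\leq t$. The \textbf{death subspaces} are $V_t$ and the kernels of the maps $V_t\to V_u$ for $u\geq t$.

\begin{theorem}\label{thm:four}
The following are equivalent.
\begin{enumerate}
\item The map $\phi$ is a partial matching.
\item The restriction of $\phi$ to every set of at most four indices is a partial matching.
\item For every $t\in T$, all birth subspaces $A\subset V_t$, $B\subset W_t$, and all death subspaces $C\subset V_t$, $D\subset W_t$, we have
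\begin{align}
\phi_t(C)\cap(B+D)&=(\phi_t(C)\cap B)+(\phi_t(C)\cap D),\label{eq:a}\\
A\cap(C+\phi_t^{-1}(B))&=(A\cap C)+(A\cap\phi_t^{-1}(B)).\label{eq:b}
\end{align}
\end{enumerate}
\end{theorem}
\begin{proof}
The equivalence of (1) and (2) is Theorem \ref{thm:main} with $m=2$. In a barcode basis of $\phi$, all the subspaces in (3) are spanned by basis vectors, so (1) implies (3).

Condition (3) passes to restrictions and to direct summands. To deduce (1) from it, we may therefore take $T=\set{0,\dots,\ell}$, and it suffices to split some $\bR^I_J$ off a non-zero $\phi$. Extend $V$ and $W$ by zero to the indices $-1$ and $\ell+1$. Choose $b\leq d$, with $d-b$ as large as possible, such that the composite $\theta:V_b\to W_d$ is non-zero. Then
\begin{equation}\label{eq:max}
\text{the composites }V_{b-1}\to W_d\text{ and }V_b\to W_{d+1}\text{ are zero.}
\end{equation}
Put $C_u=\ker(V_b\to V_u)$ and $B_s=\im(W_s\to W_d)$. Let $q\geq d$ be the index with $\theta(C_q)=0\neq\theta(C_{q+1})$. Let $p\leq b$ be least such that $\theta(C_{q+1})\cap B_p$ contains a non-zero vector $z$. Thus $z\notin B_{p-1}$. We show that $\bR=\bR^{[b,q]}_{[p,d]}$ is a summand of $\phi$.

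Write $z=\theta(v)$ with $v\in C_{q+1}$. Then $\phi_b(v)$ lies in $\im(W_p\to W_b)+\ker(W_b\to W_d)$. By \eqref{eq:a} at $t=b$, we can change $v$ within $C_{q+1}$, without changing $\theta(v)$, so that $\phi_b(v)$ is the image of some $w\in W_p$. The vector $v$ maps to zero in $V_{q+1}$, and $w$ maps to zero in $W_{d+1}$ by \eqref{eq:max}. So the images of $v$ and $w$ define a morphism $f:\bR\to\phi$.

Next, let $A=\im(V_b\to V_d)$ and $C=\ker(V_d\to V_q)$. We claim that $z\notin B_{p-1}+\phi_d(C)$. Otherwise the image of $v$ in $V_d$ lies in $A\cap(C+\phi_d^{-1}(B_{p-1}))$. By \eqref{eq:b} at $t=d$, it then equals $a+a'$ with $a\in A\cap C$ and $\phi_d(a')\in B_{p-1}$. But $\phi_d(A\cap C)=\theta(C_q)=0$, so $z\in B_{p-1}$, which is a contradiction.

Hence there is a functional $\xi$ on $W_d$ which vanishes on $B_{p-1}+\phi_d(C)$ and has $\xi(z)=1$. As $\xi\phi_d$ vanishes on $C$, it is the pullback of a functional $\zeta$ on $V_q$. By \eqref{eq:max}, $\xi\phi_d$ and $\zeta$ vanish on the images of $V_{b-1}$. So the pullbacks of $\zeta$ and $\xi$ define a morphism $g:\phi\to\bR$. Since $\xi(z)=1$, the composite $gf$ is the identity.
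\end{proof}

\subsection{Forks}

We turn to conditions on the barcodes.

\begin{definition}\label{def:fork}
A \textbf{target fork} consists of a bar $I$ of $V$ and bars $J,J'\preceq I$ of $W$ such that $J$ and $J'$ are incomparable under $\preceq$. A \textbf{source fork} consists of a bar $J$ of $W$ and bars $I,I'\succeq J$ of $V$ such that $I$ and $I'$ are incomparable.
\end{definition}

In a target fork, $I\cap J$ and $I\cap J'$ are non-empty initial segments of $I$. So $J$ and $J'$ intersect, and one is strictly nested in the other. The same goes for $I$ and $I'$ in a source fork.

Fix barcode bases of $V$ and $W$, and write $\iota$ and $\pi$ for the inclusions and projections of their bars. Then $\pi_J\,\phi\,\iota_I=\phi_{JI}\,c_{JI}$ for scalars $\phi_{JI}$, which vanish unless $J\preceq I$. We call the pair of bars $(J,I)$ an \emph{entry} if $\phi_{JI}\neq0$.

\begin{lemma}\label{lem:pivot}
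If $\phi\neq0$, there is an entry $(J,I)$ such that $I\cap J$ is maximal under inclusion among all entries, and at least one of the following holds:
\begin{enumerate}
\item $\bR^I_J$ is a direct summand of $\phi$;
\item there is an entry $(J',I)$ with $J'$ incomparable to $J$;
\item there is an entry $(J,I')$ with $I'$ incomparable to $I$.
\end{enumerate}
\end{lemma}
\begin{proof}
Choose $t$ with $\phi_t\neq0$. Finitely many entries $(J,I)$ have $t\in I\cap J$. Let $K$ be maximal among their intersections $I\cap J$; it is then maximal among the intersections of all entries. Order the entries with intersection $K$ by declaring $(J',I')$ to be above $(J,I)$ if $J\preceq J'$ and $I'\preceq I$. By Lemma \ref{lem:order}(2), we can choose an entry $(J,I)$ whose pair of intervals is maximal.

Suppose that (2) and (3) fail. If $(J',I)$ is an entry with $J\preceq J'$, then $K\subset J'$ by Lemma \ref{lem:order}(1). So $I\cap J'=K$, and $J'$ is the same interval as $J$. It follows that every entry $(J',I)$ has $J'\preceq J$. Likewise every entry $(J,I')$ has $I\preceq I'$. Define
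\[
f=\sum_{J'}\phi_{J'I}\,\iota_{J'}\,c_{J'J}:\Int[J]\to W,\qquad
g=\sum_{I'}\phi_{JI'}\,c_{II'}\,\pi_{I'}:V\to\Int[I].
\]
The sums run over entries and are finite at each index. By Lemma \ref{lem:order}(1), we have $f\,c_{JI}=\phi\,\iota_I$ and $c_{JI}\,g=\pi_J\,\phi$. Thus $(\iota_I,f)$ is a morphism $\bR^I_J\to\phi$, and $(g,\pi_J)$ is a morphism $\phi\to\bR^I_J$. Their composite is the non-zero scalar $\phi_{JI}$, so (1) holds.
\end{proof}

\begin{theorem}\label{thm:fork}
Every map $V\to W$ is a partial matching if and only if the barcodes of $V$ and $W$ have no fork.
\end{theorem}
\begin{proof}
Suppose that there is no fork, and consider an indecomposable summand of a map $V\to W$. The bars of its source and target are among those of $V$ and $W$. If this summand is a zero map, then it is a single bar. Otherwise it is some $\bR^I_J$, by Lemma \ref{lem:pivot}.

Conversely, given a target fork, consider the map $(c_{JI},c_{J'I}):\Int[I]\to\Int[J]\oplus\Int[J']$. There are no non-zero morphisms between $\Int[J]$ and $\Int[J']$. So an endomorphism of this map consists of three scalars, and commutativity forces them to agree. The map is therefore indecomposable. It has two bars in its target, so it is not a partial matching. Extend it by zero on the other bars of $V$. The resulting map $V\to W$ has it as a summand, and so is not a partial matching either. Source forks are dual.
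\end{proof}

Since a fork contains a strictly nested pair, \cite[Theorem 4.3]{JNT} is a special case. The two obstructions displayed in \cite[Example 4.4]{JNT} are a source fork and a target fork.

\subsection{Kernels and cokernels}

A fork obstructs a particular map only under a further condition.

\begin{theorem}\label{thm:kercoker}
If $\phi$ is not a partial matching, then at least one of the following exists:
\begin{enumerate}
\item a target fork $J,J'\preceq I$, with $J'$ strictly nested in $J$, such that a bar of $\coker\phi$ contains the non-empty interval $J\setminus I$;
\item a source fork $I,I'\succeq J$, with $I'$ strictly nested in $I$, such that a bar of $\ker\phi$ contains the non-empty interval $I\setminus J$.
\end{enumerate}
\end{theorem}
\begin{proof}
Kernels and cokernels are additive, so we may replace $\phi$ by an indecomposable summand which is not a partial matching. Then $\phi\neq0$, and alternative (2) or (3) of Lemma \ref{lem:pivot} holds for an entry $(J,I)$ with $I\cap J$ maximal.

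Suppose that $(J',I)$ is an entry with $J'$ incomparable to $J$. If $J'$ ended strictly later than $J$, then $I\cap J'$ would strictly contain $I\cap J$. So $J'$ is strictly nested in $J$, and $J\setminus I$ is a non-empty initial segment of $J$. If $\pi_J\phi$ were non-zero at some $t\in J\setminus I$, there would be an entry $(J,I'')$ with $t\in I''\cap J$. Both $I''\cap J$ and $I\cap J$ are final segments of $J$, so the first would strictly contain the second. Hence $\pi_J$ factors through $\coker\phi$ on $J\setminus I$. Together with $\iota_J$, this exhibits $\Int[J\setminus I]$ as a summand of the restriction of $\coker\phi$ to $J\setminus I$. So a bar of $\coker\phi$ contains $J\setminus I$.

The other alternative is dual: $I'$ is strictly nested in $I$, the map $\phi\,\iota_I$ vanishes on $I\setminus J$, and so a bar of $\ker\phi$ contains $I\setminus J$.
\end{proof}

In particular, a monomorphism is a partial matching if its target has no strictly nested bars, whatever its source may be. Dually, an epimorphism is a partial matching if its source has none.

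Now let $T$ be $\R$ or $\Z$; modules over $\set{0,\dots,\ell}$ are extended by zero. For $0\leq\varepsilon\in T$, a module is \emph{$\varepsilon$-trivial} if all its structure maps from $t$ to $t+\varepsilon$ vanish. If $I'$ is strictly nested in $I$, the \emph{birth gap} of the pair is $\inf I'-\inf I$ and its \emph{death gap} is $\sup I-\sup I'$.

\begin{cor}\label{cor:gaps}
Let $\ker\phi$ be $\varepsilon$-trivial and let $\coker\phi$ be $\eta$-trivial. Suppose that the nested pair in every source fork has death gap greater than $\varepsilon$, and that the nested pair in every target fork has birth gap greater than $\eta$. Then $\phi$ is a partial matching.
\end{cor}
\begin{proof}
In case (1) of Theorem \ref{thm:kercoker}, choose $t\in J$ with $t+\eta<\inf J'$. Both $t$ and $t+\eta$ lie in $J\setminus I$, so $\coker\phi$ is not $\eta$-trivial. Case (2) is dual.
\end{proof}

\begin{rem}
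In \cite{UG}, $\phi$ is called $\delta$-invertible if there is a map from $W$ to the $2\delta$-shift of $V$ whose two composites with $\phi$ are the structure maps. The kernel and cokernel of $\phi$ are then $2\delta$-trivial. Taking $\varepsilon=\eta=2\delta$ therefore recovers the main theorem of \cite{UG}. Corollary \ref{cor:gaps} needs no approximate inverse, and it places no condition on the birth gaps of $V$, on the death gaps of $W$, or on nested pairs which belong to no fork.
\end{rem}

\begin{ex}
The inequalities in Corollary \ref{cor:gaps} must be strict. Take $T=\Z$ and $\eta\geq1$. Let $V$ have bars $I_1=[\eta,\eta+1]$ and $I_2=[\eta,\eta+2]$, let $W$ have bars $J=[0,\eta+1]$ and $J'=[\eta,\eta]$, and put
\[
\begin{bmatrix}\phi_{JI_1}&\phi_{JI_2}\\ \phi_{J'I_1}&\phi_{J'I_2}\end{bmatrix}=\begin{bmatrix}1&1\\1&0\end{bmatrix}.
\]
There is no source fork. The cokernel is $\Int[0,\eta-1]$, which is $\eta$-trivial, and the birth gap of $J$ and $J'$ is exactly $\eta$. At $t=\eta$, take $C=\ker(V_t\to V_{t+2})$, $B=\im(W_0\to W_t)$ and $D=\ker(W_t\to W_{t+1})$. Then $\phi_t(C)$, $B$ and $D$ are three distinct lines in a plane. So \eqref{eq:a} fails, and $\phi$ is not a partial matching. The dual map shows that the other inequality must be strict too.
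\end{ex}

\section{Zigzag Modules}\label{sec:zigzag}

Finally, let $T=\set{0,\dots,\ell}$ carry the partial order generated by an arbitrary orientation of the path $0-1-\dots-\ell$. The intervals of $T$ are the \emph{segments}, that is, the non-empty sets of consecutive indices. Every module over $T$ is a direct sum of interval modules \cite{Gab}. Let $\Theta$ be the set of \textbf{turning points}, the indices $0<t<\ell$ which are sinks or sources. If $\Theta\subset Q\subset T$, then consecutive elements of $Q$ are comparable, and $Q$ is again a zigzag.

An interval of $P\times T$ may now meet a row in several segments, and it would then tie together several bars of the same module. So in this section, a barcode basis is required to use only intervals \emph{whose non-empty rows are segments}. Admitting such a basis still passes to summands, and to restrictions to sets $Q\supset\Theta$. We define $c_{JI}$, $\preceq$ and $\bR^I_J$ by means of morphisms, as in Section \ref{sec:setting}. Lemma \ref{lem:order} holds with the same proof. Consequently, a map of zigzag modules admits a barcode basis exactly when it is a partial matching.

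\begin{theorem}\label{thm:zigzag}
A diagram $M$ of $m$ zigzag modules admits a barcode basis if and only if $M|_{\Theta\cup Q}$ admits one for every $Q\subset T$ with $|Q|\leq2m$.
\end{theorem}
\begin{proof}
We first check Lemma \ref{lem:extend} for sets $Q\supset\Theta$. The total order was used only to see that $\sigma_{(p,t)}$ is independent of the choice of $u$. If $t\in Q$, this holds because $\sigma$ is a section on $S_Q$. If $t\notin Q$, then $t$ is not a turning point, so the indices below it form a chain. In part (2), suppose that the non-empty rows of $S'$ are segments of $Q$. The proof shows that each element of $\widehat S$ lies between two elements of $S'$ in its own row. Since consecutive elements of $Q$ are comparable, each row of $\widehat S$ is the segment of $T$ spanned by the corresponding row of $S'$.

Now follow the proof of Proposition \ref{prop:split}, with $S$ maximal among the carried intervals whose non-empty rows are segments. Call a left or right endpoint $e$ of a row \emph{open} if its outer neighbour in that row exists and lies above $e$, and denote this neighbour by $e^+$. Call all other endpoints \emph{closed}. Let $Q_0$ consist of $\Theta$ and the indices of the closed endpoints.

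Property (E2) holds because a monotone path which leaves a segment in the upward direction does so through an open endpoint. For (E1), let $(p,u)$ be minimal among the elements of $S$ which lie below a given element in its row. If $u\in\set{0,\ell}$, then $(p,u)$ is a closed endpoint. If $0<u<\ell$ and $u\notin\Theta$, then $u$ has a neighbour below it. By minimality this neighbour is outside the row of $S$, so again $(p,u)$ is a closed endpoint. In all cases $u\in Q_0$.

Each selection now gives a set consisting of $\Theta$ and at most $2m$ further indices, and the opposite zigzag has the same turning points. Steps 1--4 thus apply unchanged, and show that $\Int[S]$ is a summand of $M$. Induction on the total dimension completes the proof.
\end{proof}

We define forks for zigzag modules by Definition \ref{def:fork}.

\begin{theorem}\label{thm:zigfork}
Let $V$ and $W$ be zigzag modules of the same type. Every map $V\to W$ is a partial matching if and only if their barcodes have no fork.
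\end{theorem}
\begin{proof}
The proofs of Lemma \ref{lem:pivot} and Theorem \ref{thm:fork} use only Lemma \ref{lem:order}, the interval decompositions of $V$ and $W$, and uniqueness of decomposition. All three are available here.
\end{proof}

\begin{ex}
The turning points cannot be left out of Theorem \ref{thm:zigzag}. Consider the zigzag
\[
0\longrightarrow1\longleftarrow2\longrightarrow\cdots\longleftarrow2n .
\]
Let $V$ be constant with value $\F^n$, and let $W$ be $\F$ at the even indices and zero at the odd ones. Take $\phi_0,\phi_2,\dots,\phi_{2n}$ to be $n+1$ functionals on $\F^n$, any $n$ of which are independent. The map $\phi$ is surjective, while $V$ has $n$ bars and $W$ has $n+1$. So it is not a partial matching. If $W$ is replaced by zero at any one even index, then the basis dual to the remaining functionals makes $\phi$ a partial matching. No test which sees at most $n$ indices can therefore detect the obstruction.

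For $n=1$, the bars $[0,0]$ and $[2,2]$ of $W$ form a target fork with the bar $[0,2]$ of $V$, although they are disjoint. The nestedness hypothesis in the zigzag matching theorem of \cite[Section 5]{JNT} must thus be read as excluding disjoint as well as intersecting incomparable bars. On that reading, it is a special case of Theorem \ref{thm:zigfork}.
\end{ex}

\end{document}
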